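\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\FS}{FS}

\begin{document}
\title[On infinite sumsets in the sums of two squares]{On infinite sumsets in the sums of two squares and in small multiples of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every set of natural numbers of positive density contains a sum of two infinite sets, as Erd\H{o}s conjectured. It even contains a translate of all sums of at most $k$ distinct elements of an infinite set. We prove this stronger conclusion for the sums of two squares, which have density zero. In particular, they contain a sum of $k$ infinite sets for every $k$. The numbers $n$ that we produce can be required to have all their prime factors congruent to $1$ modulo a given integer, and to be prime apart from a factor of size at most $(\log n)^{\psi(n)}$, where $\psi$ tends to infinity arbitrarily slowly.
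\end{abstract}

\maketitle

\section{Introduction}

For $B\subseteq\N$ and $k\in\N$, put
\[
\FS_k(B):=\Big\{\sum_{b\in F}b:\ F\subseteq B,\ 1\le |F|\le k\Big\}.
\]
Erd\H{o}s conjectured that every set of positive density contains $B+C$ for some infinite sets $B$ and $C$. Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{DGJLLM} proved this for sets of Banach density greater than $\frac12$ and for pseudorandom sets. Moreira, Richter and Robertson \cite{MRR} proved it in general. Kra, Moreira, Richter and Robertson then obtained sums of $k$ infinite sets \cite{KMRR1}, and finally the \emph{density finite sums theorem} \cite{KMRR2}: for each $k$, a set of positive Banach density contains a translate of $\FS_k(B)$ with $B$ infinite.

Much less is known about the arithmetic sets of density zero. The central problem is the following; see \cite{KMRR3}.

\begin{conj*}
The primes contain a sum of two infinite sets.
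\end{conj*}

This would follow from the prime tuples conjecture \cite{Gr}. Tao and Ziegler \cite{TZ2} used the Maynard--Tao sieve to find increasing sequences with $b_i+c_j$ prime for $i<j$, and McGrath \cite{McG} had proved a result of the same kind for sums of two squares. The sums of two squares are of course a sum of two infinite sets, so for them the problem begins with three summands. A threefold sumset requires infinitely many translates of a fixed set $B_0+C_0$, with both summands arbitrarily large. The Maynard--Tao sieve does not provide these, because it gives no control over the additive structure of the tuple that it selects. Prescribed tuples of sums of two squares of size three were found by Hooley \cite{Ho}; see \cite{Fre} for an account of the problem for larger tuples.

We prove the full conclusion of the finite sums theorem for a set that is only slightly denser than the primes. Fix an integer $D\ge2$ and a function $\psi:\N\to(0,\infty)$ tending to infinity. Call a prime \emph{good} if it is $1$ modulo $D$, and \emph{bad} otherwise. Let
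\[
S:=\big\{n=cp:\ p\text{ is prime},\ c\le(\log n)^{\psi(n)},\ \text{all prime factors of $n$ are good}\big\}.
\]

\begin{thm}\label{main}
For every $k\in\N$ there is an infinite $B\subseteq\N$ with $1+\FS_k(B)\subseteq S$.
\end{thm}

If $\psi$ increases slowly, then $S$ has $O\big(x(\psi(x)\log\log x)^{1/\varphi(D)}/\log x\big)$ elements up to $x$. If $4\mid D$, its elements are sums of two coprime squares. Splitting $B$ into $k$ infinite parts gives the following.

\begin{cor}
For every $k$, the set $S$ contains a sum $B_1+\cdots+B_k$ of infinite sets. In particular, so do the sums of two squares.
\end{cor}

To our knowledge, the last assertion is new already for $k=3$. We do not settle the conjecture above. By Ramsey's theorem, it would follow from the case $k=2$ of Theorem \ref{main} if the cofactor $c$ could be kept bounded.

The proof attaches to each finite pattern a number whose positivity guarantees infinitely many translates of the pattern in $S$. We cannot evaluate these numbers. We show instead that they are uniformly close to correlations of bounded \emph{strongly stationary} processes. Such processes have no almost periodic part beyond their invariant functions, and this allows $B$ to be built one element at a time.

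The arithmetic input is the identity
\begin{equation}\label{identity}
N+j=(\alpha+\beta j)\cdot\frac1\beta\Big(\frac{\beta N-\alpha}{\alpha+\beta j}+1\Big).
\end{equation}
When the progression $\alpha+\beta j$ consists of very smooth divisors of $\beta N-\alpha$, the second factors are indexed by a \emph{multiplicative} translate of a fixed tuple. Varying $\alpha$ gives many tuples in one abelian group. Commutativity alone then suffices to remove the sieve weights by the Cauchy--Schwarz inequality.

Several ingredients come from earlier work. Building divisibility relations into a family of linear forms goes back to Heath-Brown \cite{HB}. Transference from sparse sets is due to Green and Tao \cite{GT1}. Our Cauchy--Schwarz argument is related to the densification of Conlon, Fox and Zhao \cite{CFZ1} and to the dual--difference interchange of Peluse and Prendiville \cite{PP}. We use Tao's entropy decrement argument \cite{Tao}, and the idea that it leads to strong stationarity is due to Frantzikinakis and Host \cite{FH}. As in \cite{DGJLLM}, limits are handled with nonstandard analysis.

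Section \ref{prelim} collects the background. Section \ref{sums} states the properties of the correlations and deduces Theorem \ref{main} from them. Section \ref{models} contains the transference argument. The correlations are defined in Section \ref{corr}, and their structure is determined in Section \ref{structure}.

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The letter $p$ always denotes a prime, and $P^-(n)$ is the least prime factor of $n$.

\section{Preliminaries}\label{prelim}

\subsection{Loeb measure}
Our nonstandard universe is countably saturated. A number is \emph{limited} if it is bounded in absolute value by a standard one, and $a\approx b$ means that $a-b$ is infinitesimal. A bounded Loeb measurable function is almost everywhere the standard part of a bounded internal function. If an internal function $g$ has limited $L^2$ norm, then $\st g$ is square-integrable, and $\E\,gb\approx\int\st g\,\st b$ for every bounded internal $b$. We often identify such functions with their standard parts.

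\subsection{Primes and sieve weights}

\begin{fact}[Landau--Page; see {\cite[Chapters 14, 20]{Dav}}]\label{page}
For each large $x$ there is a prime $p_0\gg\log\log x$ such that $\pi(y;q,a)\sim y/(\varphi(q)\log y)$, uniformly for $x\le y\le x^2$, $(a,q)=1$, $p_0\nmid q$ and $q\le\exp((\log x)^{1/3})$.
\end{fact}

Fix a smooth $\chi:\R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$. Let $w$ be large, and let $P$ be divisible by every prime up to $w$ and by no prime above $\log x$. Put $\cL:=\frac{\varphi(P)}P\log x$ and
\[
\nu^\theta(n):=\frac{\theta\cL}{\int_0^1\chi'^2}\Big(\sum_{e\mid n}\mu(e)\chi\Big(\frac{\log e}{\theta\log x}\Big)\Big)^2 .
\]
A \emph{$P$-form} is a polynomial $\lambda(t)=At+A'$ with coprime integer coefficients, such that $A$ has the same prime factors as $P$ and $x\le\lambda\le x^2$ on $[x,2x)$.

\begin{lemma}\label{sieve}
Let $\lambda_1,\dots,\lambda_n$ be $P$-forms, fix $0<\theta\le1/(10n)$, and let $t$ be uniform on the integers in $[x,2x)$. The following hold as $x\to\infty$, with constants depending only on $n$ and $\theta$.
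\begin{enumerate}
\item[(a)] $\E\prod_i\nu^\theta(\lambda_i(t))\le(\log x)^{O(1)}$. If $\sigma$ is the sum of $1/p$ over the primes $p\nmid P$ modulo which two of the forms have a common root, then
\[
\E\prod_i\nu^\theta(\lambda_i(t))=1+O\big(e^{O(\sigma+1/w)}-1\big)+o(1).
\]
\item[(b)] For fixed $0<\eps\le2$ and $i=1,2$,
\[
\E\,\nu^\theta(\lambda_1(t))^i\,1_{P^-(\lambda_1(t))\le x^\eps}\ll\eps^{2i}\cL^{i-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the usual computation; see \cite[Section 9]{CFZ2} and \cite[Section 10]{TZ1}. There is a rapidly decreasing $\hat\chi$ such that the divisor sum equals
\[
\int\hat\chi(\xi)\prod_{p\mid n}(1-p^{-s})\,d\xi,\qquad s=\frac{1+\sqrt{-1}\,\xi}{\theta\log x}.
\]
All moduli that occur on expanding the divisor sums are at most $x^{1/2}$. Up to a negligible error, each average is therefore an integral of an Euler product over $p\nmid P$. These products are at most $(\log x)^{O(1)}$, so we may restrict every $\xi$ to $|\xi|\le(\log x)^{1/2}$.

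In (a), the factor at $p$ is
\[
\prod_i\frac{(1-p^{-1-s_i})(1-p^{-1-s_i'})}{1-p^{-1-s_i-s_i'}}
\]
multiplied by $1+O(1/p)$ if two roots coincide, and by $1+O(1/p^2)$ otherwise. The bound on the prime factors of $P$ gives $\prod_{p\nmid P}(1-p^{-1-s})\sim sP/\varphi(P)$. The resulting main term converges absolutely and, with our normalization, equals $1$.

For (b), put $\Xi=1+\max|\xi|$. The factor at $p$ is $1-1/p+O(\min(1,\Xi\log p/\log x)/p)$ for $p\le x$, and $1+O(p^{-1-1/\log x})$ for $p>x$. The product is thus $O(\Xi^{O(1)}/\cL)$, which settles the case $\eps\ge\theta$. Imposing $p\mid\lambda_1(t)$ for one $p\le x^\theta$ replaces its factor by $O((\Xi\log p/\log x)^{2i}/p)$. Now sum over $p\le x^\eps$.
\end{proof}

We also need a simultaneous form of the Green--Tao theorem.

\begin{lemma}\label{progressions}
Fix $n,J\in\N$ and $\delta>0$. Let $W_1=\prod_{p\le w_1}p$, where $w_1\to\infty$ sufficiently slowly with $X$. Suppose that each of $A_1,\dots,A_n\subseteq[X]$ lies in a residue class modulo $W_1$, has at least $\delta X/(\varphi(W_1)\log X)$ elements, and consists of numbers with no prime factor below $X^\delta$. Then there are $\gg_{n,J,\delta}X/W_1$ positive multiples $\beta\le X$ of $W_1$ for which every $A_i$ contains $X^{1-o(1)}$ progressions of length $J+1$ and difference $\beta$.
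\end{lemma}

\begin{proof}
Rescale the classes and embed them in a cyclic group of prime order $\asymp X/W_1$, large enough to exclude wraparound. The normalized indicators $f_i$ are bounded by a multiple of the pseudorandom measure of \cite[Proposition 6.4]{GT2}, whose majorizing property uses only the absence of small prime factors. After multiplying them by a small constant, \cite[Proposition 10.3]{GT2} gives $[0,1]$-valued $g_i$ of mean $\gg1$ with $\|f_i-g_i\|_{U^{2J+2}}=o(1)$.

Put $r_f(\beta)=\E_\alpha\prod_{j=0}^Jf(\alpha+\beta j)$. Expanding the square and applying the generalized von Neumann theorem \cite[Proposition 7.1]{GT2} gives $\E_\beta|r_{f_i}-r_{g_i}|^2=o(1)$. Szemer\'edi's theorem for $\prod_ig_i(\cdot+t_i)$, averaged over $t_1,\dots,t_n$, gives $\E_\beta\prod_ir_{g_i}(\beta)\gg1$. Hence $\min_ir_{f_i}(\beta)\gg1$ for a positive proportion of $\beta$.
\end{proof}

\subsection{Nilsequences}
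We use Gowers norms, polynomial nilsequences and their complexity as in \cite{GT3}. Nonnegative weights on intervals of length $\asymp M$ are \emph{$\eta$-pseudorandom} if they satisfy the linear forms condition with error $\eta$. That is, their products along boundedly many affine forms, with bounded and pairwise independent linear parts, have average $1+O(\eta)$.

\begin{fact}\label{gowers}
Fix $K\ge2$. In \textup{(a)} and \textup{(b)}, the functions are bounded by a fixed multiple of $\eta$-pseudorandom weights, $\eta$ is sufficiently small, and $M$ is sufficiently large.
\begin{enumerate}
\item[(a)] A function of $U^K$ norm at least $\delta$ has correlation $\gg_\delta1$ with a nilsequence of degree less than $K$ and complexity $O_\delta(1)$.
\item[(b)] Average a product of at most $K+1$ functions along affine forms in two variables, with bounded and pairwise independent linear parts, over a convex set of area $\gg M^2$. The result is arbitrarily small if one of the functions has sufficiently small $U^K$ norm.
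\item[(c)] If $\Psi$ is a nilsequence of degree less than $K$ and $\eps>0$, there are functions $\Psi_{i,\omega}$ such that
\[
\Big|\Psi(u)-\sum_i\prod_{\omega\in\{0,1\}^K\setminus\{0\}}\Psi_{i,\omega}(u+\omega\cdot t)\Big|\le\eps\qquad(u\in\Z,\ t\in\Z^K).
\]
Their number and size are bounded in terms of $K$, $\eps$ and the complexity of $\Psi$. In particular, a function of small $U^K$ norm is nearly orthogonal to $\Psi$.
\item[(d)] Let $W=\prod_{p\le w}p$ and $(b,W)=1$. The $U^K[M]$ norm of
\[
n\mapsto\tfrac{\varphi(W)}W\log(Wn+b)\,1_{Wn+b\text{ prime}}-1
\]
tends to zero, uniformly in $b$, as first $M\to\infty$ and then $w\to\infty$.
\end{enumerate}
\end{fact}

Part (a) is the inverse theorem \cite{GTZ} in the form of \cite[Theorem 5.1]{DK}. Part (b) is \cite[Proposition 7.1]{GT2}. Part (c) is the parallelepiped constraint \cite[Proposition 11.5]{GT2} combined with the Stone--Weierstrass theorem; see \cite[Appendix C]{GTZ} for polynomial sequences. Part (d) is \cite[Theorem 7.2]{GT2}, which is unconditional by \cite{GT4,GTZ}.

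\begin{fact}[Green--Tao \cite{GT3}]\label{equi}
Let $M$ be unlimited and let $\Psi$ be a real internal nilsequence of standard complexity. There are a standard $q$, a standard nilmanifold $G/\Gamma$, a continuous function $F$, and an internal sequence $\zeta(u)$ in ${}^*(G/\Gamma)$ such that
\[
\Psi(u)\approx F\big(\st\zeta(u),\,u\bmod q,\,\st(u/M)\big)\qquad(u\in[M]),
\]
and the following holds. Let $(u,t)$ be uniform on the intersection of the dilate by $M$ of a standard convex body with a coset of a standard sublattice of finite index. Then the law of $(\st\zeta(u+th))_{h\in\Z}$ depends on neither the body nor the coset.
\end{fact}

This is the limit form of the factorization in \cite[Section 2]{GT3}. One repeats the dimension reduction there until the polynomial sequence is $(A,M)$-irrational for every standard $A$, which takes finitely many steps. The last assertion is then the counting lemma \cite[Theorem 1.11]{GT3}, which applies because the system $(u+th)_h$ is translation invariant.

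\subsection{Results of Jenvey and Frantzikinakis}
A stationary process $(Y_h)_{h\in\Z}$ with values in a compact metric space is \emph{strongly stationary} if $(Y_{nh})_{h\in\Z}$ has the same law for every $n\in\N$. The substitutions $(u,t)\mapsto(u+t,t)$ and $(u,t)\mapsto(u,nt)$ show that the process in Fact \ref{equi} is strongly stationary.

\begin{fact}\label{sst}
Let $T$ be the shift of a strongly stationary process, and let $F$ be a $[0,1]$-valued function of the process.
\begin{enumerate}
\item[(a)] $T$ has no eigenvalue other than $1$. Thus, if $F_0$ is $F$ minus its projection to the invariant functions, then $\langle F_0,T^dF_0\rangle\to0$ along a set of $d$ of density one.
\item[(b)] If $\E F\ge\delta>0$, then the mean of $\E\prod_{0\le i<r}T^{id}F$, over $d$ in any infinite arithmetic progression, is at least a constant $c(r,\delta)>0$.
\end{enumerate}
\end{fact}

Part (a) is \cite[Proposition 3.7]{Fr}, following Jenvey \cite{Je}. It implies that almost all ergodic components are totally ergodic. The mean in (b) is therefore independent of the progression, by \cite[Theorem 6.4]{Fr} or \cite[Theorem 5.4]{FH}. The lower bound is the uniform version of Furstenberg's multiple recurrence theorem.

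\section{From correlations to finite sums}\label{sums}

\begin{df}
Let $H\subseteq\Z$ be finite and nonempty, $a\in\Z$ and $W\in\N$. The triple $(H,a,W)$ is \emph{admissible} if $D$ and $|H|!$ divide $W$, and every element of $a+H$ is coprime to $W$ and congruent to $1$ modulo $D$.
\end{df}

Theorem \ref{main} rests on the next result, whose proof occupies Sections \ref{models}--\ref{structure}.

\begin{thm}\label{Lambda}
There is a nonnegative function $\Lambda$ on admissible triples with the following properties.
\begin{enumerate}
\item[(A)] $\Lambda(\{0\},1,W)=1$.
\item[(B)] If $\Lambda(H,a,W)>0$, then $n+H\subseteq S$ for infinitely many $n\equiv a\pmod W$.
\item[(C)] For each $K$ there is $C=C(K)\ge1$ as follows. For every $\eps>0$ there are $q\in\N$ and a strongly stationary process $(Y_h)$ with values in $[0,C]^{\Z/q\Z}$ such that
\[
\Big|\Lambda(H,a,W)-\E\prod_{h\in H}Y_h(a+h)\Big|\le\eps
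\]
for all admissible triples with $|H|\le K$ and $q\mid W$.
\end{enumerate}
\end{thm}

It is essential that $C$ does not depend on $\eps$, and that $q$ does not depend on the elements of $H$. Fix $k\in\N$. The inductive step in the construction of $B$ is as follows.

\begin{lemma}\label{extend}
For all $m\in\N$ and $\delta>0$ there are $q\in\N$ and $\delta'>0$ with the following property. Suppose that $(H,a,W)$ is admissible, $|H|\le m$, $q\mid W$ and $\Lambda(H,a,W)\ge\delta$. Then there are arbitrarily large multiples $e$ of $W$ such that:
\begin{itemize}
\item $a+e+H\subseteq S$;
\item every residue class contained in $W\Z$ contains a $d>0$ for which $\Lambda(H',a',W')\ge\delta'$ whenever $(H',a',W')$ is admissible, $W\mid W'$, $a'\equiv a\pmod W$, and
\[
H'\subseteq H+\{0,e\}+\{0,d,\dots,(k-1)d\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $C=C(2km)$, $\delta_1=\delta/(2C^m)$, $r=\lceil8\delta_1^{-4}\rceil$ and $\delta'=c(k,\delta_1^2/2)/4$. Take a process $Y$ from (C) with $K=2km$ and error $\min(\delta/2,\delta')$.

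Next put $\tilde C=C(rm)$ and $\tilde c=c(r,\delta/(2\tilde C^m))$. Take a process $\tilde Y$ from (C) with $K=rm$ and error $\min(\delta/2,\tilde c/4)$. Let $q$ be a common multiple of $(rm)!$ and the moduli of the two processes.

Given $(H,a,W)$, define the $[0,1]$-valued functions
\[
F=C^{-m}\prod_{h\in H}Y_h(a+h),\qquad\tilde F=\tilde C^{-m}\prod_{h\in H}\tilde Y_h(a+h).
\]
Then $\E F\ge\delta_1$ and $\E\tilde F\ge\delta/(2\tilde C^m)$. Consider the conditions
\[
\E\prod_{i<r}T^{id}\tilde F\ge\frac{\tilde c}2,\qquad\Big\|\frac1r\sum_{i<r}T^{id}F_0\Big\|_2\le\frac{\delta_1^2}2 .
\]
By Fact \ref{sst}, the first holds for a set of $d\in W\N$ of positive lower density, and the second for a set of density one. Choose $d_0\in W\N$ satisfying both, so large that the sets $H+id_0$ are disjoint.

The first condition gives $\Lambda(\bigcup_{i<r}(H+id_0),a,W)>0$. By (B) there are arbitrarily large $e_0\in W\N$ with $a+e_0+id_0+H\subseteq S$ for all $i<r$. The second condition gives
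\[
\frac1r\sum_{i<r}\langle F,T^{e_0+id_0}F\rangle\ge(\E F)^2-\frac{\delta_1^2}2\ge\frac{\delta_1^2}2 .
\]
Choose $e=e_0+id_0$ such that $F'=F\cdot T^eF$ has mean at least $\delta_1^2/2$.

By Fact \ref{sst}(b), any given class in $W\Z$ contains arbitrarily large $d$ with $\E\prod_{i<k}T^{id}F'\ge2\delta'$. For large $e$ and $d$ the $2k$ translates of $H$ are disjoint. Since $Y\le C$, the product is then at most $\prod_{h\in H'}Y_h(a'+h)$. An application of (C) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For finite $B\subseteq\N$ and $t\ge0$, put
\[
H(B,t):=\Big\{it+\sum_{b\in F}b:\ F\subseteq B,\ i\ge0,\ |F|+i\le k-1\Big\}.
\]
Here $t$ stands in for the elements that are still to be chosen. Put $m_n=2^nk$ and $\delta_0=1$, and let Lemma \ref{extend} produce $(q_n,\delta_{n+1})$ from $(m_n,\delta_n)$. We construct nested sets $B_n$ of size $n$, and integers $t_n,W_n$, such that:
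\begin{itemize}
\item $1+\FS_k(B_n)\subseteq S$;
\item $q_n$ and $m_{n+1}!$ divide $W_n$;
\item $(H(B_n,t_n),1+t_n,W_n)$ is admissible, and $\Lambda$ is at least $\delta_n$ on it.
\end{itemize}
By (A), we may begin with $B_0=\emptyset$, $t_0=0$ and $W_0=Dq_0\,m_1!$.

At stage $n$ we have $|H(B_n,t_n)|\le m_n$. Take a large $e$ from Lemma \ref{extend} and put $B_{n+1}=B_n\cup\{t_n+e\}$. The first conclusion of the lemma gives $1+\FS_k(B_{n+1})\subseteq S$.

Put $W_{n+1}=W_nq_{n+1}\,m_{n+2}!$. A prime $p$ that divides $W_{n+1}$ but not $W_n$ exceeds $2^{n+1}k$. There is therefore a value of $d$ modulo $p$ for which $p$ divides none of the numbers
\[
1+i(t_n+d)+\sum_{b\in F}b\qquad(1\le i\le k,\ F\subseteq B_{n+1}).
\]
Impose these congruences together with $W_n\mid d$, take $d$ from the second conclusion of the lemma, and put $t_{n+1}=t_n+d$. We have
\[
H(B_{n+1},t_{n+1})\subseteq H(B_n,t_n)+\{0,e\}+\{0,d,\dots,(k-1)d\}.
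\]
Since $W_n$ divides $e$ and $d$, the new triple is admissible, and so $\Lambda$ is at least $\delta_{n+1}$ on it. Finally, take $B=\bigcup_nB_n$.
\end{proof}

\section{Square-integrable models}\label{models}

From now on $w$ is a fixed unlimited integer. Let $I$ be the set of $u\in{}^*\Z$ that are congruent to $1$ modulo $D$ and have no bad prime factor up to $w$. For a hyperinteger $J\ge w$, put $I_J=I\cap[J]$. A set $E\subseteq I_J$ of standard size is \emph{generic} if
\[
\sum\Big\{\frac1p:\ p>w,\ p\mid e-e'\text{ for some distinct }e,e'\in E\Big\}\le w^{-1/2}.
\]

Suppose that $(y_j)_{j\in I_J}$ is an internal family of random variables on a hyperfinite probability space $\Omega$. A \emph{vertex function} is an internal family $F=(F_j)$ in which $F_j$ is a real function of $y_j$. It is \emph{bounded} if it has a standard bound. We write $[F]_L$ for its truncation to $[-L,L]$.

\begin{df}
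A vertex function $g$ is a \emph{model of order $m$} for $F$ if $\max_j\|g_j\|_2$ is limited and
\[
\E\,(F_j-g_j)\prod_{e\in E\setminus\{j\}}b_e\approx0
\]
for all generic $E$ with $|E|\le m$, all $j\in E$, and all bounded vertex functions $b$.
\end{df}

This section is devoted to the following theorem.

\begin{thm}\label{model}
For every $J\ge w$ there are $\Omega$, $(y_j)$ and a vertex function $f\ge0$ with these properties.
\begin{enumerate}
\item[(a)] $\E f_j\approx1$ for all $j$.
\item[(b)] If $\E\prod_{j\in E}f_j>0$, there is an unlimited $N$, divisible by all standard natural numbers and all good primes up to $J$, such that $(N+j)/e\in{}^*S$ whenever $j\in E$ and $e$ is a divisor of $j$ composed of good primes.
\item[(c)] For each standard $m$, $f$ has a model $g^m$ of order $m$. Moreover, for generic $\{e_1,\dots,e_n\}$ of size $n\le m$ and standard $L\in\N$,
\[
\E\prod_{i=1}^nf_{e_i}=\E\prod_{i=1}^n[g^m_{e_i}]_{L_i}+O_m(1/L),\qquad L_i:=L^{2^i}.
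\]
\item[(d)] For each standard $m_0$ there are a standard $C\ge1$ and a vertex function $\nu\ge f/C$ such that $\nu$ has models of all standard orders, and the constant $1$ is a model of order $m_0$ for $\nu$.
\end{enumerate}
\end{thm}

\subsection{A Cauchy--Schwarz lemma}
Let $Z$ be a hyperfinite abelian group, and let $y$ be uniform on $Z$. Let $d=(d_0,\dots,d_m)$ be an internal random element of $Z^{m+1}$ with an \emph{arbitrary} distribution. Take copies $d^1,d^2,\dots$, independent of each other and of $y$. For a word $v=v_1\cdots v_n$ in the alphabet $\{0,\dots,m\}$, put $d_v=d^1_{v_1}+\cdots+d^n_{v_n}$.

A \emph{configuration} of length $n$ is a set $\Sigma$ of words of length $n$, together with a \emph{type} $\iota(v)$ for each $v\in\Sigma$, such that deleting one occurrence of the letter $\iota(v)$ from $v$ leaves a multiset of letters independent of $v$. The \emph{moment} of functions $\nu_i\ge0$ along $\Sigma$ is $\E\prod_{v\in\Sigma}\nu_{\iota(v)}(y+d_v)$.

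\begin{lemma}\label{CS}
Suppose that all moments along configurations of length at most $2^m$ are $\approx1$. If $|F_i|\le\nu_i$ for $1\le i\le m$, then
\[
\E\,(\nu_0-1)(y+d_0)\prod_{i=1}^mF_i(y+d_i)\approx0.
\]
\end{lemma}

\begin{proof}
A \emph{line} is a word $l$ with a star in exactly one position $\kappa(l)$. Let $l(i)$ be the result of replacing the star by $i$, and let $d_l$ be the sum over the other positions. Using concatenation, define
\[
\Pi_0=\{*\},\qquad\Pi_n=\{\,l\,l'(n),\ l(n)\,l':\ l,l'\in\Pi_{n-1}\},\qquad\Pi_n(i)=\{l(i):l\in\Pi_n\}.
\]
The lines in $\Pi_n$ have length $2^n$. They all have the same multiset of letters, drawn from $[n]$. In particular, $l\mapsto l(i)$ is injective on $\Pi_n$ when $i\notin[n]$.

We prove the following claim by induction on $n$. Let $A(y,d)$ and $|F_i|\le\nu_i$, for $i\in[n]$, be functions that may depend on an independent random parameter. Suppose that the moments of length at most $2^n$ with types in $[n]$, averaged over the parameter, are limited. If
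\begin{equation}\label{eliminated}
\E\prod_{l\in\Pi_n}A(y+d_l,d^{\kappa(l)})\prod_{i=1}^n\prod_{v\in\Pi_n(i)}\nu_i(y+d_v)\approx0,
\end{equation}
then $\E\,A(y,d)\prod_{i=1}^nF_i(y+d_i)\approx0$.

There is nothing to prove for $n=0$. For $n\ge1$, apply the Cauchy--Schwarz inequality in the variable $y+d_n$, with weight $\nu_n$. With $d'$ an independent copy of $d$, it suffices to show that
\[
\E\,\nu_n(y+d_n+d'_n)A(y+d_n',d)A(y+d_n,d')\prod_{i=1}^{n-1}F_i(y+d_i+d'_n)F_i(y+d_n+d'_i)\approx0.
\]
Regard $d'$ as part of the parameter. Apply the inductive hypothesis to the functions $F_i(\cdot+d_n')$, placing all other factors in the role of $A$. It now suffices that
\begin{align*}
\E&\prod_{l\in\Pi_{n-1}}\nu_n(y+d_{l(n)}+d'_n)\,A(y+d_l+d'_n,d^{\kappa(l)})\,A(y+d_{l(n)},d')\\
&\times\prod_{i=1}^{n-1}\Big(\tilde F_i(y+d'_i)\prod_{v\in\Pi_{n-1}(i)}\nu_i(y+d_v+d_n')\Big)\approx0,
\end{align*}
where $\tilde F_i(y)=\prod_{l\in\Pi_{n-1}}F_i(y+d_{l(n)})$.

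Next regard the copies of $d$ as part of the parameter, and apply the inductive hypothesis in the variable $d'$ to the functions $\tilde F_i$. They are bounded by the corresponding products $\tilde\nu_i$. The moment of the $\tilde\nu_i$ along $\Sigma$ is the moment of the $\nu_i$ along $\{l(n)v:l\in\Pi_{n-1},\,v\in\Sigma\}$, so it is limited. In the resulting expression:
\begin{itemize}
\item $A$ occurs once on each line $l\,l'(n)$ and each line $l(n)\,l'$;
\item $\nu_n$ occurs once at each word $l(n)\,l'(n)$;
\item for $i<n$, $\nu_i$ occurs once at each word $v\,l'(n)$ and each word $l(n)\,v$ with $v\in\Pi_{n-1}(i)$.
\end{itemize}
The last two families are disjoint, since the letter $n$ lies in different halves. The expression is therefore the left side of \eqref{eliminated}, and the claim follows.

Finally take $n=m$ and $A(y,d)=\nu_0(y+d_0)-1$. Expanding \eqref{eliminated} gives a signed sum of moments, with equally many signs of each kind.
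\end{proof}

\subsection{The construction}
In this subsection $o(1)$ refers to an integer $z\to\infty$, with $w$ and $J$ held fixed. By transfer and saturation, we may take $z$ so large that all such terms are infinitesimal. Put $x=\lfloor\exp(z^{20})\rfloor$, assume that $\psi\ge w$ on $[x,\infty)$, and take $p_0$ from Fact \ref{page}. Let $w_1>J$ tend to infinity slowly with $z$. Let $V$ be the product of the bad primes in $(w,J]$, and put
\[
U=\prod_{p\le J,\ p\nmid V}p^J\prod_{J<p\le w_1}p .
\]

For each unit $a$ modulo $V$, let $A_a$ be the set of integers up to $X=z^w$ that are $1$ modulo $U$ and $a$ modulo $V$, and whose prime factors are good, lie in $(z^{1/2},z]$, and differ from $p_0$. Then $|A_a|\gg_{w,J}X/(\varphi(W_1)\log X)$. To see this, count products of $\lceil3w/2\rceil$ primes with nearly equal logarithms, using the Siegel--Walfisz theorem for the last prime.

Apply Lemma \ref{progressions} to these sets. Almost all multiples $\beta\le X$ of $W_1$ satisfy
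\begin{equation}\label{beta}
p_0\nmid\beta,\qquad\sum_{p\mid\beta,\ p>w_1}\frac1p=o(1),
\end{equation}
so we may fix a $\beta$ given by the lemma with this property. Necessarily $UV\mid\beta$. At most $2wX/z^{1/2}$ elements of $A_a$ have a common factor with $\beta$. Hence, for each $a$, there are at least $z^{w-1}$ integers $\alpha$ coprime to $\beta$ with
\[
c_j:=\alpha+\beta j\in A_a\qquad(0\le j\le J).
\]
Choose $\alpha$ at random by first choosing $a$ uniformly, and then choosing uniformly among these integers. The numbers $c_j$ are pairwise coprime.

Let $Q$ be the product of the primes $p\le z$ that do not divide $\beta p_0$, and put
\[
Z=\Z/x\Z\times\prod_{p\mid Q}\Z/z^4\Z .
\]
We write its elements as $(t,\gamma)$, where $t\in[x,2x)$ and $\gamma=\prod_{p\mid Q}p^{e_p}$ with $0\le e_p<z^4$. An element is \emph{interior} if $z^2\le e_p<z^4-z^2$ for all $p$. A proportion $1-o(1)$ of the elements are interior. Let $d_j\in Z$ represent division of $\gamma$ by $c_j$, with $t$ unchanged. The space $\Omega$ consists of the independent choices of $\alpha$ and a uniform $y\in Z$, and we put $y_j=y+d_j$.

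For $j\in I_J$, let $s_j=(j,U)$. This is the largest divisor of $j$ composed of good primes. Define $t_j(\gamma)\in[\beta U]$ and $\lambda_j$ by
\[
Q\gamma\,t_j(\gamma)\equiv\beta j-1\pmod{\beta U},\qquad
\lambda_j(t,\gamma)=\frac{Q\gamma\,(t_j(\gamma)+\beta Ut)+1}{\beta s_j}.
\]
Then $s_j\lambda_j\equiv j\pmod U$ and $\beta s_j\lambda_j\equiv1\pmod Q$. Thus $\lambda_j(\cdot,\gamma)$ is a $P$-form for $P=QU$. Its values are $1$ modulo $D$, and its leading coefficient is at most $\exp(z^6)$ and is coprime to $p_0$. On interior elements put
\[
f_j=\cL\cdot1_{\lambda_j\text{ prime}},\qquad\nu_j^\theta=\tfrac12\big(1+\nu^\theta(\lambda_j)\big).
\]
Elsewhere put $f_j=0$ and $\nu_j^\theta=1$. Evaluated at $y_j$, these are vertex functions. For every small standard $\theta>0$ we have
\begin{equation}\label{major}
1+f_j\ll_\theta\nu_j^\theta .
\end{equation}

\begin{lemma}\label{forms}
Let $E_1,\dots,E_n$ be generic sets of size at most $m$. Let $\Sigma\subseteq E_1\times\cdots\times E_n$ and $\iota:\Sigma\to I_J$ be such that $v_1+\cdots+v_n-\iota(v)$ is constant on $\Sigma$. If $\theta>0$ is standard and sufficiently small in terms of $m$ and $n$, then
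\[
\E\prod_{v\in\Sigma}\nu^\theta_{\iota(v)}(y+d_v)\approx1.
\]
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be the independent copies of $\alpha$. Put $A=\prod_\kappa\alpha_\kappa$ and $c_v=\prod_\kappa(\alpha_\kappa+\beta v_\kappa)$. Condition on these and on $\gamma$. If no $y+d_v$ is interior, the product is $1$. Otherwise no exponent wraps around, and $y+d_v=(t,\gamma/c_v)$ for all $v$.

Since $\alpha_\kappa\equiv1\pmod U$ and $U\mid\beta$, we have $c_v\equiv A(1+\beta\sum_\kappa v_\kappa)\pmod{\beta U}$. Hence $t_*=t_{\iota(v)}(\gamma/c_v)$ satisfies
\begin{equation}\label{common}
Q\gamma t_*\equiv-A\Big(1+\beta\Big(\sum_\kappa v_\kappa-\iota(v)\Big)\Big)\pmod{\beta U},
\end{equation}
and so it is independent of $v$. It follows that
\begin{equation}\label{parallel}
c_v\,s_{\iota(v)}\,\lambda_{\iota(v)}(t,\gamma/c_v)=\frac{Q\gamma(t_*+\beta Ut)+c_v}\beta .
\end{equation}
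For $p\nmid QU$, the forms indexed by $v\ne v'$ therefore have a common root modulo $p$ exactly when $p\mid(c_v-c_{v'})/\beta$.

Choose $\kappa$ with $v_\kappa\ne v'_\kappa$. If $c_v=c_{v'}$, then $\alpha_\kappa+\beta v_\kappa$ divides $\prod_{\kappa'\ne\kappa}(\alpha_{\kappa'}+\beta v'_{\kappa'})$, which has at most $2^{2wn}$ divisors. This event has probability at most $2^{2wn}z^{1-w}$. Since $w$ is unlimited, the crude bound in Lemma \ref{sieve}(a) shows that it contributes $o(1)$.

Outside these events we estimate $\sigma$. Each difference $c_v-c_{v'}$ has at most $wn$ prime factors above $z$, so those primes contribute $o(1)$. By \eqref{beta}, so do $p_0$ and the divisors $p>w_1$ of $\beta$. Only the primes $p\mid V$ remain, and for them
\[
\frac{c_v-c_{v'}}\beta\equiv A\sum_\kappa\frac{v_\kappa-v'_\kappa}{\alpha_\kappa}\pmod p.
\]
The residues of the $\alpha_\kappa$ modulo these primes are independent uniform units. Unless $p$ divides a nonzero difference within some $E_\kappa$, the right side vanishes with probability at most $1/(p-1)$. Consequently, for every standard $C$, the contribution $\sigma_V$ of the primes dividing $V$ satisfies
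\[
\E\,e^{C\sigma_V}\le e^{Cnw^{-1/2}}\prod_{p>w}\big(1+O(p^{-2})\big)\approx1.
\]
Expand the product of the functions $\frac12(1+\nu^\theta)$ and apply Lemma \ref{sieve}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Part (a) follows from Fact \ref{page}.

For (b), take a point of $\Omega$ at which $f_j>0$ for all $j\in E$. Use \eqref{common} and \eqref{parallel} with $n=1$ and $\iota(j)=j$. They show that $N=(Q\gamma(t_*+\beta Ut)+\alpha)/\beta$ is a multiple of $U$, and that
\[
N+j=c_js_j\lambda_j(y_j)\qquad(j\in E).
\]
This is the identity \eqref{identity}. The last factor is a good prime of size at least $x$. The cofactor is composed of good primes and is at most $Jz^w\le(\log x)^w$. This proves (b).

For (c), fix $m$ and $j$. Let $\mathcal K$ be the internal symmetric convex hull of the functions
\[
\E\Big[\prod_{e\in E\setminus\{j\}}F_e\ \Big|\ y_j\Big],
\]
where $E\ni j$ is generic, $|E|\le m$, and $F$ is a vertex function with $|F_e|\le1+f_e$. Note that $1\in\mathcal K$. We claim that there is a standard $\theta_m>0$ such that, for all standard $0<\theta\le\theta_m$,
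\begin{equation}\label{second}
\E\,(\nu_j^\theta-1)\Phi\Phi'\approx0\qquad(\Phi,\Phi'\in\mathcal K).
\end{equation}
It suffices to treat two generators, arising from sets $E$ and $E'$. Let $d'$ be an independent copy of $d$. Apply Lemma \ref{CS} to the random tuple with entries
\[
d_j+d'_j,\qquad d_e+d'_j\quad(e\in E\setminus\{j\}),\qquad d_j+d'_{e}\quad(e\in E'\setminus\{j\}),
\]
with weight $\nu_j^\theta$ on the first entry and $\nu_e^\theta$ on the others. A configuration of length $n$ for this tuple gives a subset of $(E\times E')^n$ to which Lemma \ref{forms} applies. Together with \eqref{major}, this proves \eqref{second}.

By \eqref{major}, \eqref{second} and the Cauchy--Schwarz inequality, $|\E f_j\Phi|\le C_m\|\Phi\|_2$ up to an infinitesimal, for all $\Phi\in\mathcal K$. The minimax theorem gives
\[
\min_{\|g_j\|_2\le C_m}\ \max_{\Phi\in\mathcal K}\ \E(f_j-g_j)\Phi=\max_{\Phi\in\mathcal K}\big(\E f_j\Phi-C_m\|\Phi\|_2\big)\approx0.
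\]
An internal choice of minimizers defines a model $g^m$.

Each generator $\Phi$ is $O_m(\Phi_\nu)$, where $\Phi_\nu$ is formed from the functions $\nu_e^{\theta_m}$ in place of the $F_e$. Lemma \ref{forms} gives $\|\Phi_\nu-1\|_2\approx0$. Since $\|g^m_j-[g^m_j]_L\|_1\le C_m^2/L$, we obtain
\[
\E\,(f_j-[g_j^m]_L)\Phi=O_m(1/L)
\]
for standard $L$. Now replace $f_{e_1},\dots,f_{e_n}$ by the stated truncations, in this order. The $i$th replacement costs $O_m(L_1\cdots L_{i-1}/L_i)=O_m(1/L)$, which proves (c).

For (d), take $\nu_j=\nu_j^\theta$ with $\theta=\min(\theta_{m_0},1/10)$. By \eqref{second} with $\Phi'=1$, the constant $1$ is a model of order $m_0$. Fix any $m$, and define $\mathcal K_0\subseteq\mathcal K$ by requiring $|F_e|\le1$. By the minimax argument, it is enough to show that $\E\,\nu_j|\Phi|\ll\|\Phi\|_2$, up to an infinitesimal, for $\Phi\in\mathcal K_0$.

For standard $\eps=2,1,\frac12,\dots$, let $\Omega_\eps$ be the event that $y_j$ is interior and $x^{\eps/2}<P^-(\lambda_j)\le x^\eps$. With $\theta'=\min(\theta_m,\eps/2)$, we have $1_{\Omega_\eps}\ll_m\nu_j^{\theta'}/(\eps\cL)$. Hence Lemma \ref{sieve}(b) and \eqref{second} give, up to an infinitesimal,
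\[
\E\,\nu^\theta(\lambda_j)1_{\Omega_\eps}|\Phi|\ll(\eps^4\cL)^{1/2}\Big(\frac{\E\,\nu_j^{\theta'}\Phi^2}{\eps\cL}\Big)^{1/2}\ll\eps^{3/2}\|\Phi\|_2 .
\]
These bounds are summable in $\eps$. Since $|\Phi|\le1$, the part with $P^-(\lambda_j)\le x^\eps$ contributes $O(\eps^2)$ by Lemma \ref{sieve}(b). Letting $\eps\to0$ completes the proof.
\end{proof}

\section{The correlation function}\label{corr}

Here we define $\Lambda$ and prove parts (A) and (B) of Theorem \ref{Lambda}. The function $\Lambda$ will count dilates of $H$. To recover $H$ from a dilate, we need the dilation factor to divide the base point. Tao's entropy decrement argument \cite{Tao} supplies this.

If $M\mid J$, the \emph{windows} of length $M$ are the intervals $u_0+[M]\subseteq[J]$ with $M\mid u_0$. The next lemma has standard parameters, and we shall use its transfer.

\begin{lemma}\label{entropy}
Given $w\ge2$, $M_0$, $\eps>0$ and a finite alphabet, there is $J$ with the following property. For every random word $\xi$ of length $J$ in this alphabet there is a divisor $M\ge M_0$ of $J$, of the form $2^iw!$, such that
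\[
\Big|\E\ \E_{w<p\le M}\ \E_{v\in[M]}\ \Phi(\xi',p,v)\,\big(p1_{p\mid u_0+v}-1\big)\Big|\le\eps
\]
for all functions $|\Phi|\le1$. Here $u_0+[M]$ is an independent uniform window, and $\xi'$ is the word that $\xi$ spells in it.
\end{lemma}

\begin{proof}
Let $J$ be a sufficiently large factorial, and put $M_i=2^iw!$. For a random window of length $M_i$, let $\xi_i$ be its word, and let $R_i$ be the tuple of residues of $u_0$ modulo the primes in $(w,M_i]$. Then $R_i$ is uniform and has entropy at most $2M_i$. Write $\mathbf H$ for entropy and $\mathbf I$ for mutual information.

Split a window of length $M_{i'}$ into windows of length $M_i$, and condition on the residues of the first of them. Subadditivity gives
\[
\mathbf H(\xi_{i'})\le2M_i+2^{i'-i}\,\mathbf H(\xi_i\mid R_i),
\]
and therefore
\[
\frac{\mathbf I(\xi_i;R_i)}{M_i}\le\frac{\mathbf H(\xi_i)}{M_i}-\frac{\mathbf H(\xi_{i'})}{M_{i'}}+2^{1+i-i'}.
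\]
Start from a large $i$ and iterate $i'=i+\lceil2\log_2i\rceil$. The right sides have bounded sum, whereas $\sum1/\log M_i$ diverges along this sequence. For any $\eps'>0$, we thus find in boundedly many steps an $M=M_i$ with $\mathbf I(\xi_i;R_i)\le\eps'M/\log M$.

For a fixed word and uniform $R_i$, the inner double average is a mean of $\gg M/\log M$ independent bounded variables of mean zero. By Hoeffding's lemma, its moment generating function at $\tau$ is at most $\exp(O(\tau^2\log M/M))$. The variational inequality for relative entropy bounds its true expectation in absolute value by
\[
\frac{\mathbf I(\xi_i;R_i)+O(\tau^2\log M/M)}\tau\qquad(\tau>0).
\]
This is $O(\sqrt{\eps'})$ for $\tau=\sqrt{\eps'}M/\log M$.
\end{proof}

We apply the lemma with our unlimited $w$, with $\eps=(w!)^{-3}$, and with $M_0$ sufficiently large in terms of $w$. The alphabet consists of the $w\times w$ arrays of multiples of $1/w$ in $[-w,w]$. This determines $J$, to which we apply Theorem \ref{model}. Extend $(g^m)$ to an internal sequence by saturation, and let $\xi_j$ record the numbers $[g_j^m]_L$ for $m,L\le w$, rounded to multiples of $1/w$. The lemma now determines $M$. \emph{All these objects are fixed for the rest of the paper.}

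Let $\mathcal X=\Omega\times I_J$, with the uniform distribution on $I_J$, and let $\mu$ be its Loeb measure. We regard vertex functions as functions on $\mathcal X$.

Let $(H,a,W)$ be admissible. Let $\pi_W$ be the probability distribution with $\pi_W(s)$ proportional to $1/s$, on the standard $s\in\N$ whose prime factors are good and divide $W$. For such an $s$ and $\eta\in\{\frac12,\frac13,\dots\}$, an \emph{edge} is a pair $(u,\ell)$ with $u\in[J]$, $\eta M<\ell\le2\eta M$, and
\begin{equation}\label{edge}
\ell\equiv1\ (\mathrm{mod}\ D),\qquad(\ell,w!)=1,\qquad u\equiv s\ell a\ (\mathrm{mod}\ sW),\qquad u+s\ell H\subseteq I.
\end{equation}
These conditions are periodic modulo $w!$, and admissibility makes them solvable. An edge is \emph{proper} if $u+s\ell H$ is generic and lies in the window containing $u$. Only an infinitesimal proportion of the edges violate the inequality defining genericity, since $\sum_{p\mid\ell}1/p$ has mean $O(1/w)$. A proportion $O_{s,H}(\eta)$ leave their window.

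For functions $F_h$ on $\mathcal X$, put
\[
\Lambda_{s,\eta}\big((F_h)_{h\in H}\big):=\st\ \E_{\text{edges}}\ 1_{\text{proper}}\ \E_\Omega\prod_{h\in H}F_h(\cdot,u+s\ell h).
\]
We write $\Lambda_{s,\eta}(F)$ when all the functions equal $F$. Finally, define
\[
\Lambda(H,a,W):=\sum_s\pi_W(s)\lim_{\eta\to0}\Lambda_{s,\eta}(f),
\]
where the limit is taken along a fixed nonprincipal ultrafilter. This is finite by Theorem \ref{model}(c).

\begin{lemma}\label{marginal}
For each $h\in H$, the measure induced on the point $(\cdot,u+s\ell h)$ by the proper edges is at most a probability measure $\mu_s$ that is independent of $\eta$, and $\sum_s\pi_W(s)\mu_s=\mu$. Moreover, if $q\mid W$ and $s$ has law $\pi_W$, then the law of $s\ell$ modulo $q$ depends only on $q$.
\end{lemma}

\begin{proof}
Both ranges are much longer than $w!$, so it is enough to compute distributions modulo $w!$, one prime at a time. The conditions \eqref{edge} are invariant under multiplying $(u,\ell)$ by a unit congruent to $1$ modulo $D$. Hence $\ell$ is uniform among such units, and at the bad primes so is $u+s\ell h$.

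At a good prime not dividing $W$, the variable $u$ is unrestricted. At a good prime $p\mid W$, the number $u+s\ell h$ has the same valuation as $s$, because $p\nmid a+h$, and its unit part is uniform. Under $\pi_W$ these valuations are independent, and equal $e$ with probability $(1-1/p)p^{-e}$. This gives the uniform distribution at $p$. The same computation applies to $s\ell$.
\end{proof}

In particular, $\Lambda_{s,\eta}$ is well defined on bounded $\mu$-measurable functions.

\begin{proof}[Proof of Theorem \ref{Lambda}, parts \textup{(A)} and \textup{(B)}]
Part (A) follows from Theorem \ref{model}(a).

For (B), choose $s$, $\eta$ and a standard $\eps>0$ with $\Lambda_{s,\eta}(f)>4\eps$. By Theorem \ref{model}(c), there are rounded truncations $b_h$ of $g^{|H|}$ whose correlation on every proper edge is within $\eps$ of that of $f$. Thus $\Lambda_{s,\eta}((b_h))>3\eps$.

Split the edges into classes modulo $sW\prod_{p\le w}p$. By Fact \ref{gowers}(b) and (d), applied in each window, the average for $(b_h)$ changes infinitesimally if we average only over edges for which $\ell=p$ is prime. Such a $p$ is good, and genericity is automatic.

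These edges form a proportion at least $(w!)^{-2}$ of the pairs $(u,p)$ with $u\in[J]$ and $w<p\le M$. Their defining conditions depend only on $p$ and on the position of $u$ in its window. By Lemma \ref{entropy}, inserting the weight $p1_{p\mid u}$ changes both the average and the total mass infinitesimally. Hence there is a proper edge $(u,p)$ with $p\mid u$ on which the correlation of $(b_h)$ exceeds $2\eps$. On this edge the correlation of $f$ is positive.

Take $N$ from Theorem \ref{model}(b) for the set $u+spH$, and put $n=(N+u)/(sp)$. Then $n$ is an unlimited integer, $n\equiv a\pmod W$, and
\[
n+h=\frac{N+u+sph}{sp}\in{}^*S\qquad(h\in H).
\]
Transfer gives infinitely many standard solutions.
\end{proof}

\section{The strongly stationary approximation}\label{structure}

It remains to prove Theorem \ref{Lambda}(C). Fix $K\ge2$. The models $g^m$ need not be bounded or nonnegative. We shall show that their structured parts are both.

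A \emph{fibre} of $\mathcal X$ is obtained by fixing a point of $\Omega$ and a window. A \emph{nilfunction} is a real internal function on $\mathcal X$ whose restriction to each fibre is a nilsequence of degree less than $K$, with a common standard bound on the complexity. The nilfunctions form an algebra that is closed under Lipschitz maps. Let $\cN$ be the $\sigma$-algebra that they generate.

Choose a random fibre, and then a uniform parallelepiped $(x_\omega)=(u+\omega\cdot t)_{\omega\in\{0,1\}^K}$ contained in it. Let $\mu^{[K]}$ be the resulting Loeb measure. Multiplication by units shows that the number of possible $t$ modulo $w!$ is the same for all $u\in I$. Each marginal of $\mu^{[K]}$ is therefore $\rho\,d\mu$, where $\rho$ is a positive continuous function of the relative position in the closed window. In particular, $\rho$ is $\cN$-measurable and is bounded above and away from zero.

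Given the fibre and the other side lengths, two opposite faces are independent and identically distributed. Thus, for functions $\Phi_1,\Phi_2$ of a face,
\begin{equation}\label{reflect}
\Big|\int\Phi_1\otimes\Phi_2\,d\mu^{[K]}\Big|^2\le\int\Phi_1\otimes\Phi_1\,d\mu^{[K]}\int\Phi_2\otimes\Phi_2\,d\mu^{[K]}.
\end{equation}
The \emph{dual function} $\mathcal D$ of bounded functions $(F_\omega)_{\omega\ne0}$ is defined by
\[
\int F\,\mathcal D\,d\mu=\int F(x_0)\prod_{\omega\ne0}F_\omega(x_\omega)\,d\mu^{[K]}\qquad\text{for all bounded }F.
\]
For bounded internal $F_\omega$, the same formula with internal averages defines a bounded internal function.

\subsection{Counting with nilfunctions}

\begin{lemma}\label{nil}
In parts \textup{(b)} and \textup{(c)}, the admissible triples have $|H|\le K$.
\begin{enumerate}
\item[(a)] A function $F\in L^2(\mu)$ has $\E[F\mid\cN]=0$ if and only if it is orthogonal to every dual function.
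\item[(b)] For bounded $F_h$, the value of $\Lambda_{s,\eta}((F_h))$ does not change when each $F_h$ is replaced by $\E[F_h\mid\cN]$.
\item[(c)] Let $\Psi$ be a nilfunction with values in $[0,C]$. For each fibre there are $q\in\N$ and a strongly stationary process $Y$ with values in $[0,C]^{\Z/q\Z}$ such that, with the averages restricted to that fibre,
\[
\sum_s\pi_W(s)\lim_{\eta\to0}\Lambda_{s,\eta}(\Psi)=\E\prod_{h\in H}Y_h(a+h)\qquad\text{whenever }q\mid W.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be large and standard, and split all variables into classes modulo $n!$. On a class that meets $I$, let $R$ be the indicator of $I$, normalized to have mean one. It is a product of independent local factors at primes in $(n,w]$. The same is true of the normalized indicator $R'$ of the condition $(\ell,w!)=1$. Since $M$ is much larger than $w!$, the weights $1$, $R$ and $R'$ are $O(1/n)$-pseudorandom after the classes are rescaled. Rescaling does not change the linear parts of our forms.

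Suppose that $F$ is bounded and internal, and that $\E[F\mid\cN]=0$. On almost every fibre, $F$ has infinitesimal correlation with all nilsequences of degree less than $K$ and standard complexity. Otherwise an internal choice of such nilsequences would give a nilfunction that correlates with $F$. The same then holds on each standard residue class. By Fact \ref{gowers}(a), on almost every fibre the $U^K$ norm of $RF$ tends to zero as $n\to\infty$, uniformly in the class.

Fact \ref{gowers}(b), applied to the forms $\ell$ and $u+s\ell h$, now proves (b). The Gowers--Cauchy--Schwarz inequality shows that $F$ is orthogonal to all dual functions. These are therefore $\cN$-measurable, which gives one direction of (a). Conversely, if $F\in L^2(\mu)$ is orthogonal to all dual functions, then Fact \ref{gowers}(c) gives $\int F\rho\Psi\,d\mu=0$ for every nilfunction $\Psi$. Hence $\E[F\mid\cN]=0$.

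For (c), the functions $R-1$ and $R'-1$ have $U^K$ norm tending to zero as $n\to\infty$. So does $(R-1)\Psi$, by Fact \ref{gowers}(a) and (c). By Fact \ref{gowers}(b), we may thus delete the weights on each pair of classes, with an error tending to zero.

Apply Fact \ref{equi} to $\Psi$ on the fibre, truncating $F$ to $[0,C]$, and let $(\zeta_h)$ be the resulting strongly stationary process. If $q\mid W$, then $u+s\ell h\equiv s\ell(a+h)\pmod q$. On each pair of classes, the unweighted average therefore tends, as $\eta\to0$, to
\[
\int_0^1\E\prod_{h\in H}F\big(\zeta_h,\,s\ell(a+h),\,\tau\big)\,d\tau ,
\]
at a rate independent of $n$ and of the classes. Let $\varrho$ have the law of $s\ell$ modulo $q$ from Lemma \ref{marginal}, and let $\tau$ be uniform on $[0,1]$, with $\varrho$, $\tau$ and $(\zeta_h)$ independent. The process $Y_h(e)=F(\zeta_h,\varrho e,\tau)$ has the required properties.
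\end{proof}

\subsection{The structured part of the models}

Our models control only correlations with vertex functions. The next lemma shows that this is enough.

\begin{lemma}\label{detect}
Let $g$ be a vertex function of limited $L^2$ norm. If $g$ is orthogonal to all dual functions formed from bounded vertex functions, then $\E[g\mid\cN]=0$.
\end{lemma}

\begin{proof}
We show by induction on $i=0,\dots,K$ that
\[
\int g(x_0)\prod_{\omega\ne0}F_\omega(x_\omega)\,d\mu^{[K]}=0
\]
whenever the $F_\omega$ are bounded and those with $\omega_1=\cdots=\omega_i=0$ are vertex functions. The case $i=0$ is the hypothesis.

Suppose that the assertion holds for $i$, and take functions as required for $i+1$. Let $\Phi$ be the product over the face $\omega_{i+1}=0$, including $g$. By \eqref{reflect}, it suffices to show that $\int\Phi\otimes\Phi\,d\mu^{[K]}=0$. In this integral, every $\omega$ with $\omega_1=\cdots=\omega_i=0$ carries a vertex function. All the functions are bounded except for two copies of $g$. Replacing the second copy by $[g]_L$ gives zero, by the inductive hypothesis. Now let $L\to\infty$, using $g\in L^2(\mu)$.

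The case $i=K$ and Lemma \ref{nil}(a) finish the proof.
\end{proof}

\begin{lemma}\label{bounded}
The function $\bar g=\E[g^m\mid\cN]$ is the same for all standard $m\ge2^K$, and $0\le\bar g\le C$ for a standard $C=C(K)$.
\end{lemma}

\begin{proof}
Take $\nu$ and $C$ from Theorem \ref{model}(d) with $m_0=2^K$, and let $\tilde g^m$ be a model of order $m$ for $\nu$.

Let $\mathcal A$ be the smallest algebra of internal functions that contains the bounded vertex functions and is closed under forming dual functions. Let $\mathcal A'$ be the unital algebra generated by the dual functions formed from $\mathcal A$, and let $\mathcal Z$ be the $\sigma$-algebra generated by $\mathcal A'$. Then $\mathcal Z\subseteq\cN$ by Lemma \ref{nil}(a).

At a position $j$, an element of $\mathcal A'$ is a finite sum of averages, with limited weights, of products of boundedly many vertex functions. These functions sit at positions of the form $j$ plus distinct nonzero linear forms, with coefficients $0$ and $1$, in the side lengths of the parallelepipeds. For $w<p\le M$, a difference of two of these positions, or of one of them and $j$, is divisible by $p$ with probability $O(1/p+w!/M)$. Outside an event of infinitesimal probability, the positions and $j$ are therefore distinct and form a generic set. It follows that, for $\Phi\in\mathcal A'$ and all large standard $m$,
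\begin{equation}\label{test}
\E_{\mathcal X}f\Phi\approx\E_{\mathcal X}g^m\Phi,\qquad\E_{\mathcal X}\nu\Phi\approx\E_{\mathcal X}\tilde g^m\Phi .
\end{equation}

When $\Phi$ is a single dual function formed from vertex functions, the same reasoning applies to any model of order at least $2^K$. Lemma \ref{detect}, applied to $g^m-g^{2^K}$ and $\tilde g^m-1$, shows that $\bar g$ is independent of $m\ge2^K$ and that $\E[\tilde g^m\mid\cN]=1$. Since $0\le f\le C\nu$, equation \eqref{test} gives
\[
0\le\int\bar g\,\Phi\,d\mu\le C\int\Phi\,d\mu
\]
for every nonnegative $\Phi\in\mathcal A'$. By Weierstrass approximation, $0\le\E[\bar g\mid\mathcal Z]\le C$.

It remains to see that $\bar g$ is $\mathcal Z$-measurable. Let $b$ be a bounded vertex function, and put $r=b-\E[b\mid\mathcal Z]$. Then $r$ is an $L^1$ limit of uniformly bounded elements of $\mathcal A$. The dual function formed from copies of $r$ is thus $\mathcal Z$-measurable, and so it is orthogonal to $r$. Repeated use of \eqref{reflect} shows that $r$ is orthogonal to every dual function. Hence $\E[b\mid\cN]=\E[b\mid\mathcal Z]$. Apply this to $b=[g^m]_L$ and let $L\to\infty$.
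\end{proof}

\begin{proof}[Proof of Theorem \ref{Lambda}, part \textup{(C)}]
Let $|H|\le K$ and $g=g^{2^K}$. By Theorem \ref{model}(c) and Lemma \ref{nil}(b), $\Lambda_{s,\eta}(f)$ is within $O(1/L)$ of the corresponding average of the functions $\E[[g]_{L_i}\mid\cN]$. The $i$th of these is within $O(1/L_i)$ of $\bar g$ in $L^1(\mu)$. Replace them by $\bar g$, starting with the last. By Lemmas \ref{marginal} and \ref{bounded}, the $i$th replacement costs $O(L_1\cdots L_{i-1}/L_i)$, with a constant independent of $L$. Letting $L\to\infty$, we obtain
\[
\Lambda_{s,\eta}(f)=\Lambda_{s,\eta}(\bar g).
\]

Given $\eps>0$, choose a nilfunction $\Psi$ with values in $[0,C]$ and $\|\bar g-\Psi\|_1\le\eps/(2KC^K)$. By Lemma \ref{marginal}, replacing $\bar g$ by $\Psi$ changes $\Lambda(H,a,W)$ by at most $\eps/2$, \emph{for all admissible triples with $|H|\le K$ at once}.

For each fibre, consider the vector of the left sides in Lemma \ref{nil}(c), indexed by these countably many triples. It is a measurable function of the fibre. By dominated convergence, its integral is the vector of correlations of $\Psi$.

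Let $\mathcal Y_q$ be the set of vectors with entries in $[0,C^K]$ whose coordinates with $q\mid W$ are given by a single strongly stationary process with values in $[0,C]^{\Z/q\Z}$. This set is compact and convex, and $\mathcal Y_q\subseteq\mathcal Y_{q'}$ when $q\mid q'$. By Lemma \ref{nil}(c), the vector of each fibre lies in some $\mathcal Y_{n!}$. Choose $q=n!$ so that it lies in $\mathcal Y_q$ outside a set of fibres of measure at most $\eps/(2C^K)$. Replace the exceptional vectors by zero and integrate. The result belongs to $\mathcal Y_q$ and is within $\eps$ of $\Lambda$ in every coordinate.
\end{proof}

This completes the proof of Theorem \ref{main}. Two limitations of the argument suggest further problems. First, Lemma \ref{marginal} needs the elements of $a+H$ to be coprime to $W$, and this cannot be maintained when the number of summands is unbounded.

\begin{question}
Is there an infinite set all of whose finite sums of distinct elements are sums of two squares?
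\end{question}

Second, the number of choices of $\alpha$ in Lemma \ref{forms} must exceed a power of $\log x$ that grows with the size of the pattern. This is why $\psi$ has to tend to infinity.

\begin{question}
Does Theorem \ref{main} hold when $\psi$ is a constant depending only on $k$ and $D$?
\end{question}

\end{document}
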